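\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rs}{\mathrm s}
\newcommand{\rj}{\mathrm j}
\newcommand{\rc}{\mathrm c}
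\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pbar}{\overline P_{\mathrm e}}
\newcommand{\Pu}{\overline P_{\mathrm e}^{\,\mathrm u}}
\newcommand{\Pmap}{\overline P_{\mathrm e}^{\,\mathrm{MAP}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{The Exact Price of Universal Decoding for\\ Source--Channel Coding with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless source is randomly binned, the bin index is sent over a memoryless channel by a random constant--composition code, and the receiver has side information. Merhav showed that the error exponent of the maximum a--posteriori (MAP) decoder can be attained without knowing the source or the channel. We determine, up to a constant, the factor by which the error probability must grow. With block length $n$ and $d$ degrees of freedom in the joint types, the minimax factor is $n^{(d-1)/2}$. For a given strictly positive source and channel, one universal decoder loses at most $n^{\rho(d-1)/2}$, where $\rho$ is the Gallager parameter and $d$ counts only the source when binning errors dominate. No decoder improves this order on a set of positive measure. Above the critical rate, the same order is optimal among all deterministic codes of the given composition, and a single code attains it. The results also hold for pure channel coding, where we obtain in addition the third--order term of fully universal constant--composition codes.
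\end{abstract}

\section{Introduction}

The maximum mutual information (MMI) decoder of Goppa \cite{Goppa} attains the random coding exponent of every discrete memoryless channel (DMC) \cite{CK}. Ziv \cite{Ziv}, Feder and Lapidoth \cite{FL} and Merhav \cite{M13} proved similar results for much wider classes. For joint source--channel coding, Csisz\'ar \cite{Cs} introduced a generalized MMI decoder, and Chang \cite{Chang} bounded the reliability function when the decoder has side information. Merhav \cite{M15} studied random binning followed by random channel coding, with decoder side information. Theorem 1 of that paper gives the exact exponent of the MAP decoder and shows that the generalized MMI decoder attains it.

Equality of exponents leaves a sub--exponential factor undetermined. The standard argument bounds it by the number of conditional types \cite{M13}. Elkayam and Feder \cite{EF14,EF26} rank each candidate by its smallest pairwise error probability over a family of metrics, and their recent bound for $K_n$ metrics loses a factor $K_n(1+n^2)$. Miyamoto and Yang \cite{MY} give explicit polynomial factors for additive channels. To our knowledge, the smallest possible degree of the polynomial has not been determined, even for a DMC without a source. By contrast, the polynomial prefactor for a known channel is well understood \cite{AW,SMG14,Honda}. The gap also appears at a fixed error probability: universal codes attain the second--order rate \cite{Hay}, and Tan \cite[Sect.\ 9.2.1]{Tan} lists their third--order term as an open problem.

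The closest sharp results concern data compression. Rissanen \cite{Ris} showed that a redundancy of $\frac d2\ln n$ is unavoidable for most sources in a $d$--parameter family. Kosut and Sankar \cite{KS} found that, without the prefix condition, universality costs $\frac{d-1}2\ln n$ (see also \cite{BF}). They explain that only sources of about the same entropy compete with one another. The same effect is responsible for the number $d-1$ below.

We find the price of universality for the system of \cite{M15}, in the following forms.
\begin{enumerate}
\item A universal decoder loses at most a factor of order $n^{(d-1)/2}$, where counting types gives $n^d$. The bound is non--asymptotic, its constant depends only on the alphabet sizes, and its order is minimax optimal.
\item For a given strictly positive source and channel, we find the exact order of the MAP error probability. The same universal decoder loses at most $n^{\rho(d-1)/2}$, and a converse in the style of Rissanen applies to every decoder.
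\item Above the critical rate, both the direct part and the converse hold for deterministic codes.
\item For pure channel coding with a fixed composition, the universal third--order term is $(1-\frac d2)\ln n$.
\end{enumerate}

Our decoding metric is that of Elkayam and Feder \cite{EF14}, applied in two stages to handle the binning. Geometrically, it is the halfspace depth \cite{Tukey} of the joint type. The main new step is Lemma \ref{key}, a sharp bound on the total weight of the types of small depth, which remains valid at the boundary of the simplex. Its order is suggested by Dudley's theorem \cite{Dudley} that $O(n^{(d-1)/2})$ halfspaces approximate a $d$--dimensional convex body to within $1/n$. The converses count the types that a decoder can serve well at the same time.

Section 2 sets up the problem, Section 3 states and discusses the main theorem, and Section 4 proves it. Section 5 treats deterministic codes and pure channel coding.

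\section{Notation, Problem Setting and Preliminaries}

\subsection{Notation}

Vectors of length $n$ are in bold face, random quantities are capitalized, and logarithms are natural. The type class of $Q$ is $\cT(Q)$, that of $\bu$ is $\cT(\bu)$, and the conditional type class of $\bu$ given $\bv$ is $\cT(\bu|\bv)$. We write $a\wedge b=\min\{a,b\}$ and $[a]_+=\max\{a,0\}$. The Euclidean norm is $\|\cdot\|$ and Lebesgue measure is $\vol$. The letters $c$ and $C$ denote positive constants, independent of $n$, which may change between occurrences. The relation $a\asymp b$ means $cb\le a\le Cb$ for all large $n$.

\subsection{Problem Setting}

The pair $(\bU,\bV)$ consists of $n$ independent drawings from a distribution $P$ on $\cU\times\cV$, and $W$ is a DMC from $\cX$ to $\cY$. The alphabets are finite, with $|\cU|,|\cX|,|\cY|\ge2$. Fix a rate $R>0$ and a type $Q$ on $\cX$, and let $M=\lceil e^{nR}\rceil$.

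A \emph{code} consists of a binning map $f:\cU^n\to\{1,\dots,M\}$ and codewords $\bx(1),\dots,\bx(M)\in\cT(Q)$. The source vector $\bu$ is sent as $\bx[\bu]=\bx(f(\bu))$. A \emph{decoder}, possibly randomized, estimates $\bu$ from the code, the side information $\bv$ and the channel output $\by$. We call it \emph{universal} if it does not depend on $(P,W)$.

In the ensemble of \cite{M15}, all values of $f$ and all codewords are independent and uniformly distributed. We write $\Pe$ for the error probability of a given code and $\Pbar$ for its ensemble average. In asymptotic statements, $R$ and $Q$ are fixed, $Q$ is strictly positive, and $n$ runs over the lengths for which $Q$ is a type.

\subsection{Preliminaries -- the Two Components of the Exponent}

The exponent found in \cite[Theorem 1]{M15} is
\begin{equation}
E(R,Q)=\min_{P',W'}\big\{D(P'\|P)+D(W'\|W|Q)+[R\wedge I(X;Y')-H(U'|V')]_+\big\},
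\end{equation}
where $(U',V')\sim P'$ and $(X,Y')\sim Q\times W'$. It is the smaller of two exponents. The \emph{source component} $\rs$ comes from competitors in the true bin, and the \emph{joint component} $\rj$ from competitors in other bins. We describe both in one notation and omit the subscript when a statement applies to each.

In component $\rs$, the \emph{table} of $(\bu,\bv)$ is the array that counts each pair in $\cU\times\cV$. In component $\rj$, the table of $(\bu,\bv,\bx,\by)$, with $\bx\in\cT(Q)$, consists of this source block and a channel block that counts each pair in $\cX\times\cY$. A table is written $z=(z_i)$, where $i$ ranges over $N$ cells. Its \emph{margins} are the letter counts of $\bv$ and, if there is a channel block, those of $\bx$ and $\by$. We write $z'\sim z$ if the margins agree, and call the equivalence classes \emph{fibers}. The arrays with zero margins form a space of dimension
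\begin{equation}
d_\rs=|\cV|(|\cU|-1),\qquad d_\rj=d_\rs+(|\cX|-1)(|\cY|-1).
\end{equation}
The \emph{weight} of a table is
\begin{equation}
\mu_\rs(z)=\frac{|\cT(\bu|\bv)|}{M},\qquad
\mu_\rj(z)=|\cT(\bu|\bv)|\cdot\frac{|\cT(\bx|\by)|}{|\cT(Q)|},
\end{equation}
and the weight of a set of tables is the sum of their weights. Within a fiber, $\mu(z)$ is proportional to $1/\prod_iz_i!$.

The point $z/n$ lies in the polytope $\Pi$ of all $p=P'$ (component $\rs$) or all $p=(P',Q\times W')$ (component $\rj$). Let $k=\dim\Pi$, so that there are $O(n^{k-d})$ fibers. The true parameter, $\theta=P$ or $\theta=(P,Q\times W)$, is also a point of $\Pi$. The table $Z$ of the true vectors has a law $\bP_\theta$ that does not depend on the code. Put $D(p\|\theta)=\sum_ip_i\ln(p_i/\theta_i)$ and
\begin{equation}
J_\rs(p)=R-H(U'|V'),\qquad J_\rj(p)=I(X;Y')-H(U'|V').
\end{equation}
Both functions are convex on $\Pi$, and $E(R,Q)=E_\rs\wedge E_\rj$, where
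\begin{equation}\label{E}
E=\min_{p\in\Pi}\{D(p\|\theta)+[J(p)]_+\}.
\end{equation}

We call $(P,W)$ \emph{regular} if $P$ and $W$ are strictly positive, $P(u|v)$ is not identically $1/|\cU|$, and $H(U|V)<R\wedge I(Q,W)$. The set $\Theta$ of regular pairs contains almost every pair with $E(R,Q)>0$. For a regular pair and $t\in[0,1]$, let $p_t$ minimize $D(p\|\theta)+tJ(p)$. The \emph{Gallager parameter} of the component is $\rho=1$ if $J(p_1)\ge0$. Otherwise it is the solution $\rho\in(0,1)$ of $J(p_\rho)=0$, which exists and is unique (Subsection 4.3).

\section{Main Result}

Let $\theta^z=\prod_i\theta_i^{z_i}$, with $0^0=1$. Within a fiber, the MAP decoder prefers tables with larger $\theta^z$. Define the \emph{rank} and the \emph{depth} of a table by
\begin{equation}
G_\theta(z)=\mu\{z'\sim z:\ \theta^{z'}\ge\theta^z\},\qquad
\delta(z)=\min_{\theta\in\Pi}G_\theta(z).
\end{equation}
The \emph{minimum depth decoder} works in two stages, with ties broken arbitrarily.
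\begin{enumerate}
\item In each nonempty bin, keep the vector $\bu$ for which the table of $(\bu,\bv)$ has the smallest $\delta_\rs$.
\item Among the vectors kept, output the one for which the table of $(\bu,\bv,\bx[\bu],\by)$ has the smallest $\delta_\rj$.
\end{enumerate}
This decoder is universal. We denote its average error probability by $\Pu$, and that of the MAP decoder by $\Pmap$. Let
\[
\gamma=1-\Big[\sum_v\max_uP(u,v)\Big]^n
\]
be the error probability of the best guess of $\bU$ from $\bV$ alone. For a regular pair and each component, define
\begin{equation}
A=\begin{cases}n^{-(1+\rho)/2}e^{-nE}&\rho<1,\\ n^{-1/2}e^{-nE}&\rho=1,\end{cases}
\qquad\qquad B=n^{\rho(d-1)/2}A.
\end{equation}

\begin{theorem}\label{main}
In the setting of Subsection 2.2, the following hold.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on the alphabet sizes, such that for all $n$, $R$, $Q$, $P$ and $W$,
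\[
\gamma\cdot\Pu\le C\,n^{(d_\rj-1)/2}\cdot\Pmap.
\]
\item[(b)] For every regular pair, $\Pmap\asymp A_\rs+A_\rj$ and $\Pu=O(B_\rs+B_\rj)$.
\item[(c)] For every sequence of universal decoders,
\begin{equation}\label{conv}
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \vol\big\{(P,W)\in\Theta:\ \Pbar\le\epsilon(B_\rs+B_\rj)\big\}=0.
\end{equation}
\item[(d)] There is $c>0$ such that, for all large $n$ and every universal decoder, some regular pair with $\gamma\ge1/2$ satisfies $\Pbar\ge c\,n^{(d_\rj-1)/2}\cdot\Pmap$.
\end{itemize}
\end{theorem}

By parts (a) and (d), the minimax value of $\Pbar/\Pmap$, over all channels and all sources with $\gamma\ge1/2$, is of exact order $n^{(d_\rj-1)/2}$ at every rate. For example, if all four alphabets are binary, the price is of order $n$, whereas counting types gives $n^3$.

Whenever $H(U|V)>0$, $\gamma$ tends to one exponentially fast. Part (a) then implies that the MAP exponent is universally attainable, as in \cite{M15}. The factor $\gamma$ cannot simply be dropped. If $U$ is a function of $V$, the MAP decoder never errs, while no single decoder is error--free for all such sources. This degenerate case must be excluded from \cite[Theorem 1]{M15} as well.

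Parts (b) and (c) give the price pair by pair. It is $n^{\rho_\rs(d_\rs-1)/2}$ if $E_\rs<E_\rj$, and $n^{\rho_\rj(d_\rj-1)/2}$ if $E_\rj<E_\rs$. By Fatou's lemma, (\ref{conv}) implies that along any given subsequence of block lengths, $\Pbar=o(B_\rs+B_\rj)$ can hold only on a null set. An exceptional set is unavoidable, because a decoder may be matched to one particular pair.

We have not optimized the constants, and we do not determine whether the generalized MMI decoder attains the same orders.

\section{Proof of Theorem 1}

Subsections 4.1 and 4.2 prove part (a). Subsection 4.3 gives the upper bounds in part (b). Subsections 4.4 and 4.5 give the lower bound in part (b), and parts (c) and (d).

\subsection{The Weight of the Tables of Small Depth}

Let $\hat G(z)=\mu\{z'\sim z:\ \delta(z')\le\delta(z)\}$ be the rank under the universal metric.

\begin{lemma}\label{key}
Every table satisfies $\hat G(z)\le K\delta(z)$, where $K=Cn^{(d-1)/2}\ge1$ and $C$ depends only on the alphabet sizes.
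\end{lemma}

\noindent{\it Proof.} Fix a fiber. We will partition it into at most $Cn^{(d-1)/2}$ groups so that, for every group $\Gamma$ and every $z\in\Gamma$,
\begin{equation}\label{group}
\mu\{z'\in\Gamma:\ \mu(z')\le\mu(z)\}\le C\delta(z).
\end{equation}
This suffices. Given $\tau$, apply (\ref{group}) to the heaviest table of depth at most $\tau$ in each group. It shows that the tables of depth at most $\tau$ in that group weigh at most $C\tau$ in total, and the lemma follows by summing over the groups.

\medskip\noindent
1. \emph{Coordinates.} The \emph{frame} of $z$ is the following set of cells, with ties broken by a fixed rule. For each $v$, take a cell $(u,v)$ with the largest entry. In the channel block, regard the cells as the edges of the complete bipartite graph on $\cX$ and $\cY$, and take a spanning tree with the largest sum of entries. The other $d$ cells are \emph{free}.

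Each free cell $l$ determines an array $w^l$ with zero margins and entries in $\{0,\pm1\}$, equal to $1$ at $l$ and to $0$ at the other free cells. In the source block, it has $-1$ at the frame cell with the same $v$. In the channel block, it alternates around the cycle that $l$ closes in the tree. By maximality of the frame,
\begin{equation}\label{frame}
w^l_i\ne0\quad\Longrightarrow\quad z_i\ge z_l.
\end{equation}
An array with zero margins that is supported on the frame vanishes. Hence every array $h$ with zero margins equals $\sum_{l\text{ free}}h_lw^l$.

\medskip\noindent
2. \emph{Convexity.} Let $\phi(t)=\ln t!$, extended to real $t\ge0$ by the gamma function. For $z'\sim z$, write
\begin{equation}\label{taylor}
\ln\frac{\mu(z)}{\mu(z')}=\lambda_z(z'-z)+\Delta(z,z'),\qquad \lambda_z(h)=\sum_i\phi'(z_i)h_i.
\end{equation}
The derivative $\phi''(t)=\sum_{m\ge1}(t+m)^{-2}$ lies between $1/(t+1)$ and $2/(t+1)$. Compare $\phi$ with $(t+1)\ln(t+1)$, and use $(\sqrt b-\sqrt a)^2\le b\ln(b/a)-b+a\le(b-a)^2/a$. This gives
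\begin{equation}\label{Delta}
\sum_i\Big(\sqrt{z_i'+1}-\sqrt{z_i+1}\Big)^2\le\Delta(z,z')\le2\sum_i\frac{(z_i'-z_i)^2}{z_i+1}.
\end{equation}

\medskip\noindent
3. \emph{Reflection.} Let $\cB(z)$ be the set of integer arrays $h$ with zero margins such that $|h_l|\le\sqrt{z_l+1}/(2d)$ for every free $l$, and put
\[
S(z)=\sum_{h\in\cB(z)}e^{-|\lambda_z(h)|}.
\]
By (\ref{frame}), each $h\in\cB(z)$ has $|h_i|\le\frac12\sqrt{z_i+1}$ in all cells. As $h_i$ is an integer, $|h_i|\le z_i$. Thus $z+h$ and $z-h$ are both tables, and by (\ref{taylor}) and (\ref{Delta}) each weighs at least $\mu(z)e^{-|\lambda_z(h)|-N/2}$. Since $\theta^{z+h}\theta^{z-h}=(\theta^z)^2$, at least one of them is counted in $G_\theta(z)$, whatever $\theta$ is. Therefore
\begin{equation}\label{refl}
\delta(z)\ge\tfrac12e^{-N/2}\mu(z)S(z).
\end{equation}

\medskip\noindent
4. \emph{The groups.} For each free $l$, define the sign $s_l=1$ if $\lambda_z(w^l)\ge0$ and $s_l=-1$ otherwise, and the level $r_l(z)=\lfloor\sqrt{z_l+1}\rfloor$. Put two tables in the same group if they have the same frame, the same sign vector $s$, and level vectors that differ by an integer multiple of $s$.

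The level vectors lie in the cube $\{1,\dots,\lfloor\sqrt{n+1}\rfloor\}^d$. A lattice line with direction $s$ enters this cube through one of $d$ faces. So there are at most $2^N2^dd(n+1)^{(d-1)/2}$ groups.

\medskip\noindent
5. \emph{Decay within a group.} Let $z,z'\in\Gamma$ with $\mu(z')\le\mu(z)$. Write $h=z'-z$ and $r(z')=r(z)+ts$. We claim that $t\ge0$ and
\begin{equation}\label{decay}
\mu(z')\le C\mu(z)\,e^{-|\lambda_z(h)|}\,e^{-(t-1)^2}.
\end{equation}

If $t<0$, then $s_lh_l<0$ for all free $l$. Since $z'$ also has sign vector $s$, we get $\lambda_{z'}(z-z')\ge0$. As $\Delta(z',z)>0$, this gives $\mu(z')>\mu(z)$, a contradiction.

If $t\ge1$, then $s_lh_l>0$ for all free $l$, so $\lambda_z(h)\ge0$. Also $\Delta(z,z')\ge(t-1)^2$ by (\ref{Delta}), and (\ref{decay}) follows.

If $t=0$, then $|h_l|\le2\sqrt{z_l+1}$ for all free $l$, so $\Delta(z,z')\le8Nd^2$ by (\ref{frame}) and (\ref{Delta}). When $\lambda_z(h)\ge0$, (\ref{decay}) follows from (\ref{taylor}). Otherwise, $\mu(z')\le\mu(z)$ forces $|\lambda_z(h)|\le8Nd^2$, and (\ref{decay}) holds again.

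\medskip\noindent
6. \emph{Summation.} For a given $t\ge0$, each free coordinate $z_l'$ lies in an interval of $2(r_l(z)+t)+1\le(2t+3)\sqrt{z_l+1}$ integers. Cut it into at most $2d(2t+3)$ intervals of diameter at most $\sqrt{z_l+1}/(2d)$. This splits the tables $z'$ with this $t$ into at most $[2d(2t+3)]^d$ pieces, and all differences within a piece belong to $\cB(z)$.

Split each piece in two according to the sign of $\lambda_z(z'-z)$. In each part, let $z''$ minimize $|\lambda_z(z''-z)|$. Then $|\lambda_z(z'-z'')|\le|\lambda_z(z'-z)|$ throughout the part, so the sum of $e^{-|\lambda_z(z'-z)|}$ over the part is at most $S(z)$. By (\ref{decay}), the left side of (\ref{group}) is at most
\[
C\mu(z)S(z)\sum_{t\ge0}[2d(2t+3)]^de^{-(t-1)^2}.
\]
The series converges, so (\ref{refl}) gives (\ref{group}). \hfill$\Box$

\subsection{Comparison with the MAP Decoder}

For each component, let $\Lambda(a)=\bE_\theta\{1\wedge aG_\theta(Z)\}$. The minimum depth decoder errs only if one of two events occurs:
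\begin{itemize}
\item[$\cE_\rs$:] another vector in the true bin has $\delta_\rs$ no larger than that of the true vector;
\item[$\cE_\rj$:] a vector in another bin has $\delta_\rj$ no larger than that of the true vector.
\end{itemize}
A competitor falls in the true bin with probability $1/M$, and otherwise it has an independent codeword. Given the true vectors, the union bound therefore bounds the probability of each event by the corresponding $\hat G(Z)$, which is at most $KG_\theta(Z)$ by Lemma \ref{key}. The same argument applies to the MAP decoder with $G_\theta$ in place of $\hat G$. Hence
\begin{equation}\label{upper}
\Pu\le\Lambda_\rs(K_\rs)+\Lambda_\rj(K_\rj),\qquad \Pmap\le\Lambda_\rs(1)+\Lambda_\rj(1).
\end{equation}
Since $\Lambda(K)\le K\Lambda(1)$, part (a) follows once we show, for each component, that
\begin{equation}\label{maplow}
\gamma\Lambda(1)\le8\,\Pmap.
\end{equation}

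We pass to a system whose MAP error probability is no larger. For component $\rs$, reveal $f(\bU)$ to the decoder, after which $\bY$ is useless. For component $\rj$, give every source vector its own independent codeword. To see that this cannot hurt, write the probability of correct MAP decoding as $\sum_{\bv,\by}\bE\max_{\bu}P(\bu,\bv)W(\by|\bX[\bu])$. With independent codewords, the distribution function of the maximum is
\[
\prod_{\bu}\Pr\{P(\bu,\bv)W(\by|\bX)\le t\}.
\]
With a given binning map, only one factor per nonempty bin remains, namely that of its most likely member. So the maximum is stochastically larger with independent codewords.

In either system, condition on the true vectors. The events ``$\bu'$ has posterior probability at least that of $\bu$'', for $\bu'\ne\bu$, are independent. Let $G'$ be the sum of their probabilities. We may break ties uniformly at random, so the conditional error probability is at least $\frac12(1-e^{-G'})\ge\frac14(1\wedge G')$.

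Now $G_\theta(Z)=G'+g$, where $g$ is the term of the rank that corresponds to $\bu'=\bu$. In component $\rs$, $g=1/M$. In component $\rj$, $g=\Pr\{W(\by|\bX')\ge W(\by|\bx)\}$ with $\bX'$ uniform on $\cT(Q)$. The event that $\bU$ differs from its best guess given $\bV$ has probability $\gamma$ and is independent of $g$. On this event the best guess is a competitor, so $G'\ge g$. Thus $\gamma\bE\{1\wedge g\}\le\bE\{1\wedge G'\}$, and
\[
\gamma\Lambda(1)\le2\bE\{1\wedge G'\}\le8\,\Pmap.
\]
This proves (\ref{maplow}) and part (a).

\subsection{Tilting and the Upper Bounds}

For $p$ in the interior of $\Pi$, let $\imath_i(p)=\ln P'(u|v)$ on the source block and $\imath_i(p)=\ln[W'(y|x)/P_{Y'}(y)]$ on the channel block. Then $J(p)=\sum_ip_i\imath_i(p)+R_0$, where $R_0=R$ in component $\rs$ and $R_0=0$ in component $\rj$. Moreover, $\imath(p)$ is the gradient of $J$ along $\Pi$. We call $p$ \emph{nondegenerate} if $\sum_ih_i\imath_i(p)\ne0$ for some $h$ with zero margins.

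Fix a regular pair. Then $\theta$ is nondegenerate and $J(\theta)>0$. The divergence is strictly convex and has infinite slope at the boundary of $\Pi$, and $J$ is convex and continuous. Hence $p_t$ is unique, interior, and continuous in $(t,\theta)$. It is characterized by the stationarity condition that $p=p_t$ makes
\begin{equation}\label{stat}
\ln(p_i/\theta_i)+t\,\imath_i(p)
\end{equation}
constant on the source block and on each row $x$ of the channel block. Equivalently, $\theta=\Psi(p_t,t)$, where $\Psi(p,t)$ is the array $p_ie^{t\imath_i(p)}$, rescaled on the source block and on each such row so that it lies in $\Pi$. The map $\Psi$ is smooth. For $h$ with zero margins we have $\sum_ih_i\ln p_i=\sum_ih_i\imath_i(p)$, and therefore
\begin{equation}\label{parallel}
\sum_ih_i\ln\theta_i=(1+t)\sum_ih_i\imath_i(p_t).
\end{equation}
In particular, $p_t$ is nondegenerate.

Since $p_0=\theta$, the parameter $\rho$ exists by continuity. Put $p^*=p_\rho$. We have $[J]_+\ge\rho J$ with equality at $p^*$. So $p^*$ is the unique minimizer in (\ref{E}), and $E=D(p^*\|\theta)+\rho J(p^*)$. Then (\ref{parallel}) shows that $\rho$ is unique and continuous in $\theta$. Define the affine function
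\[
L(z)=\sum_iz_i\imath_i(p^*)+nR_0.
\]
By stationarity, $\sum_iz_i\ln(p_i^*/\theta_i)+\rho L(z)$ is constant on $n\Pi$, and its value at $np^*$ is $nE$. Together with (\ref{parallel}), this gives
\begin{equation}\label{tilt}
\bP_\theta(z)=\bP_{p^*}(z)\,e^{\rho L(z)-nE},\qquad G_\theta(z)=\mu\{z'\sim z:\ L(z')\ge L(z)\}.
\end{equation}

The next lemma is proved in the Appendix. Estimates of this kind are familiar for known channels \cite{PPV,SMG15}.

\begin{lemma}\label{local}
Let $p^*$ be any nondegenerate interior point, define $L$ as above, and let $\cN$ be the set of tables with $\|z-np^*\|\le\sqrt n$. The following hold for large $n$, uniformly over compact sets of such points.
\begin{itemize}
\item[(i)] $\bP_{p^*}(z)\le Cn^{-k/2}e^{-\|z-np^*\|^2/(4n)}$ for all $z$, and $\bP_{p^*}\{t\le L(Z)\le t+1\}\le Cn^{-1/2}$ for all $t$.
\item[(ii)] The weight $\mu\{z'\sim z:L(z')\ge L(z)\}$ is at most $n^Ce^{-L(z)}$ for all $z$, and at most $Cn^{-1/2}e^{-L(z)}$ if $\|z/n-p^*\|\le c$.
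\item[(iii)] If $\|z/n-p^*\|\le c$, then $\mu(z)\ge cn^{-d/2}e^{-L(z)-C\|z-np^*\|^2/n}$. On $\cN$, $\mu(z)\asymp n^{-d/2}e^{-L(z)}$ and $\bP_{p^*}(z)\asymp n^{-k/2}$.
\item[(iv)] If $|t-nJ(p^*)|\le c\sqrt n$, then at least $cn^{(k-1)/2}$ tables in $\cN$ satisfy $t\le L(z)\le t+C$.
\end{itemize}
\end{lemma}

Let $a\ge1$. Use (\ref{tilt}) and part (ii) of the lemma. On the event $\|Z/n-p^*\|>c$, whose $\bP_{p^*}$--probability is exponentially small, use also $1\wedge b\le b^\rho$. This gives
\[
e^{nE}\Lambda(a)\le\bE_{p^*}\big\{e^{\rho L(Z)}\big(1\wedge e^{t_0-L(Z)}\big)\big\}+a^\rho e^{-cn},\qquad e^{t_0}=Can^{-1/2}.
\]
If $\rho=1$, the expectation is at most $e^{t_0}$. If $\rho<1$, the integrand equals $e^{\rho t_0}$ at $L=t_0$ and decays exponentially on both sides. Summing over unit intervals by part (i) bounds the expectation by $Cn^{-1/2}e^{\rho t_0}$. In both cases,
\begin{equation}\label{Lam}
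\Lambda(a)\le Ca^\rho A.
\end{equation}
With (\ref{upper}), this proves both upper bounds in part (b).

\subsection{Two Inequalities for Arbitrary Decoders}

Fix a decoder and a component. In component $\rs$, fix $W$ as well, so that the channel and the decoder together form a randomized rule acting on $(\bv,f(\bu))$. Let $\eta(z)$ be the conditional error probability given $Z=z$, for a given code or averaged over the ensemble. It does not depend on $\theta$, and the error probability equals $\sum_z\bP_\theta(z)\eta(z)$.

\begin{lemma}\label{count}
Let $\cA$ be a subset of a fiber.
\begin{itemize}
\item[(i)] For every code, and hence for the ensemble, $\sum_{z\in\cA}\mu(z)[1-\eta(z)]\le1$.
\item[(ii)] If $\mu(\cA)\le1$ and all tables in $\cA$ have positive entries, then for the ensemble, $\sum_{z\in\cA}\mu(z)\eta(z)\ge\mu(\cA)^2/12$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} An \emph{observation} is a pair $o=(\bv,m)$ in component $\rs$, where $m$ is a bin, and a pair $o=(\bv,\by)$ in component $\rj$. Let $\cO$ be the set of observations with the margins of the fiber. A pair $(\bu,o)$ determines a table; in component $\rs$ we admit only pairs with $f(\bu)=m$. Let $\cH(o)$ be the set of $\bu$ for which this table is in $\cA$.

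For every code, exactly $|\cO|\mu(z)$ pairs have table $z$, and they are equally likely given $Z=z$. Hence
\begin{equation}\label{hit}
\sum_{z\in\cA}\mu(z)[1-\eta(z)]=\frac1{|\cO|}\sum_{o\in\cO}\Pr\{\text{the output at $o$ is in }\cH(o)\}\le\frac1{|\cO|}\sum_{o\in\cO}\Pr\{\cH(o)\ne\emptyset\}.
\end{equation}
This proves (i).

For (ii), fix $o$ and put $q(\bu)=\Pr\{\bu\in\cH(o)\}$. These numbers sum to $\mu(\cA)$. The nonzero ones are constant on conditional type classes of size at least two, so each is at most $\mu(\cA)/2$. The sum of $q(\bu)q(\bu')$ over unordered pairs of distinct vectors is therefore at least $\mu(\cA)^2/4$.

Suppose that independent events have probabilities at most $\alpha_m$, with $\sum_m\alpha_m\le1$. By the third Bonferroni inequality, their union has probability at most
\[
1-\prod_m(1-\alpha_m)\le\sum_m\alpha_m-\frac23\sum_{m<m'}\alpha_m\alpha_{m'}.
\]
In component $\rs$, apply this to the events $\{\bu\in\cH(o)\}$. In component $\rj$, condition on $f$, apply it to the events ``bin $m$ meets $\cH(o)$'' with $\alpha_m=\sum_{f(\bu)=m}q(\bu)$, and average over $f$. Two vectors lie in different bins with probability at least $1/2$. So in both cases $\Pr\{\cH(o)\ne\emptyset\}\le\mu(\cA)-\mu(\cA)^2/12$, and (\ref{hit}) gives (ii). \hfill$\Box$

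\subsection{The Lower Bounds}

Let $\theta$ range over a compact set of parameters of regular pairs, on which either $\rho<1$ throughout or $\rho=1$ throughout. Write $\cN_\theta$ for the set $\cN$ around the corresponding $np^*$. Fix $\epsilon\in(0,1)$ and let $n$ be large. The constants below do not depend on $\theta$, on $\epsilon$ or on the decoder. By (\ref{tilt}) and Lemma \ref{local}(iii),
\begin{equation}\label{ball}
\bP_\theta(z)\asymp n^{-k/2}e^{-nE}\,[n^{d/2}\mu(z)]^{-\rho},\qquad z\in\cN_\theta.
\end{equation}

We need two geometric facts. First, $\cN_\theta$ meets $O(n^{(k-d)/2})$ fibers. Second, if $z\in\cN_\theta$, then $\theta=\Psi(p^*,\rho)$ is within distance $Cn^{-1/2}$ of $\Psi(z/n,\rho)$. For a given $z$, this confines $\theta$ to a tube around a curve of bounded length when $\rho<1$, and to a ball when $\rho=1$. Thus
\begin{equation}\label{tube}
\vol\{\theta:\ z\in\cN_\theta\}\le\begin{cases}Cn^{-(k-1)/2}&\rho<1,\\ Cn^{-k/2}&\rho=1.\end{cases}
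\end{equation}

\medskip\noindent
\emph{The case $\rho<1$.} Here $J(p^*)=0$. Let $\tau$ be a constant times a power of $n$, and let $\cS_\theta=\{z\in\cN_\theta:\tau\le\mu(z)\le C\tau\}$. By Lemma \ref{local}(iii) and (iv), $|\cS_\theta|\ge cn^{(k-1)/2}$.

Call a table \emph{favored} if $\mu(z)\ge\tau$ and $\eta(z)\le1/2$. By Lemma \ref{count}(i), each fiber contains at most $2/\tau$ favored tables. If at most half of $\cS_\theta$ is favored, then by (\ref{ball}) the error probability is at least
\begin{equation}\label{low1}
cn^{-1/2}(n^{d/2}\tau)^{-\rho}e^{-nE}.
\end{equation}

First take $\tau=n^{-(d-1)/2}/\epsilon$. Then $\cN_\theta$ contains at most $C\epsilon n^{(k-1)/2}$ favored tables. For a small fixed $\epsilon$, (\ref{low1}) thus holds at \emph{every} $\theta$, and it is of order $A$.

Next take $\tau=n^{1-d}/\epsilon$. There are now at most $C\epsilon n^{k-1}$ favored tables altogether. By (\ref{tube}), the integral over $\theta$ of the number of favored tables in $\cN_\theta$ is at most $C\epsilon n^{(k-1)/2}$. By Markov's inequality, (\ref{low1}) holds outside a set of volume $C\epsilon$. Its value is $c\epsilon^\rho B\ge c\epsilon B$.

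\medskip\noindent
\emph{The case $\rho=1$.} Here $J(p^*)\ge0$. Let $\cS_\theta=\{z\in\cN_\theta:\mu(z)\le\exp(-n^{1/4})\}$. Apply Lemma \ref{local}(iv) to $c\sqrt n$ disjoint intervals lying above $nJ(p^*)+c\sqrt n$. With part (iii) of that lemma, this gives $|\cS_\theta|\ge cn^{k/2}$.

Given $\sigma>0$, now call a table favored if its entries are positive, $\mu(z)\le\exp(-n^{1/4})$, and $\eta(z)\le\sigma\mu(z)$. Let $\cA$ be the set of favored tables in one fiber and one dyadic range $t\le\mu(z)<2t$. There are polynomially many tables, so $\mu(\cA)\le1$. Lemma \ref{count}(ii) gives $\mu(\cA)^2/12\le2\sigma t\mu(\cA)$, and hence $|\cA|\le24\sigma$. If at most half of $\cS_\theta$ is favored, then by (\ref{ball}),
\begin{equation}\label{low2}
\Pbar\ge c\sigma n^{-d/2}e^{-nE}.
\end{equation}

First take $\sigma=\epsilon n^{(d-1)/2}$. The set $\cN_\theta$ meets $O(\sqrt n)$ dyadic ranges, so it contains at most $C\epsilon n^{k/2}$ favored tables. For a small fixed $\epsilon$, (\ref{low2}) thus holds at every $\theta$, and it is of order $A$.

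Next take $\sigma=\epsilon n^{d-1}$. All weights are at least $e^{-Cn}$, so the favored tables occupy $O(n)$ dyadic ranges and number at most $C\epsilon n^k$. By (\ref{tube}) and Markov's inequality, (\ref{low2}) holds outside a set of volume $C\epsilon$. Its value is $c\epsilon B$.

\medskip\noindent
\emph{Parts (b) and (c).} The first choice in each case applies to every decoder at every $\theta$, and so to the MAP decoder at its own parameter. This completes part (b).

The second choice shows that $\vol\{\theta:\Pbar<c\epsilon B\}\le C\epsilon$ on the compact set, for all large $n$. In component $\rs$ this is a bound on a set of sources, uniform in $W$, and we integrate it over $W$. Compact subsets exhaust each of the sets $\{\rho<1\}$ and $\{\rho=1\}$ up to arbitrarily small volume. Since $B_\rs+B_\rj\le2\max\{B_\rs,B_\rj\}$, part (c) follows.

\medskip\noindent
\emph{Part (d).} The minimization that defines $p_1$ separates into a source part and a channel part. Choose a strictly positive $W$ with $0<I(Q,W)<R$, and let $W_1$ solve the channel part. By minimality, $D(W_1\|W|Q)+I(Q,W_1)<R$, and by (\ref{parallel}), $I(Q,W_1)>0$. Choose a strictly positive $P_1$ whose conditional entropy is below $I(Q,W_1)\wedge\ln|\cU|$, and let $P=\Psi(P_1,1)$. Then $P_1$ solves the source part.

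For this pair, $J(\theta)\ge J(p_1)>0$ in both components. The pair is therefore regular, with $\rho_\rs=\rho_\rj=1$ and $E_\rj<E_\rs$. The strict inequalities persist on an open set, on which $B_\rs+B_\rj\asymp n^{(d_\rj-1)/2}\Pmap$ and $\gamma\to1$. If (d) failed, then along a subsequence some universal decoders would have $\Pbar=o(B_\rs+B_\rj)$ throughout this open set. This contradicts part (c), and Theorem \ref{main} is proved.

\section{Extensions}

We first remove the random coding from the direct part and from the converse. We then turn to pure channel coding, including the regime of a fixed error probability.

\subsection{Deterministic Codes}

Say that a regular pair is \emph{above the critical rate} if $\rho<1$ in every component whose exponent equals $E(R,Q)$. Let $\Theta_0$ be the set of these pairs.

\begin{theorem}\label{det}
\begin{itemize}
\item[(a)] For each pair in $\Theta_0$ and all large $n$, every code has $\Pe\ge c(A_\rs+A_\rj)$, even under MAP decoding.
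\item[(b)] There is one sequence of codes for which the minimum depth decoder has $\Pe=O(B_\rs+B_\rj)$ at every pair in $\Theta_0$.
\item[(c)] Every sequence of codes and decoders that does not depend on $(P,W)$ satisfies (\ref{conv}), with $\Theta_0$ and $\Pe$ in place of $\Theta$ and $\Pbar$.
\end{itemize}
\end{theorem}

Thus, on $\Theta_0$, no better choice of code reduces the price of universality. Outside $\Theta_0$ our converse concerns the ensemble only. In that range, even the optimal exponent for a known channel is unknown in general.

\medskip\noindent{\it Proof.} The case $\rho<1$ of Subsection 4.5 used only part (i) of Lemma \ref{count}, which holds for every code. At each pair, a component with a larger exponent is negligible for large $n$. This gives (a) and (c).

For (b), let $\zeta(z)=1/M+1/|\cT(\bu)|$, where $\cT(\bu)$ is the source type class determined by $z$. Let $\nu=4(n+1)^{N_\rj}$. We claim that some code satisfies, in both components and for all tables,
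\begin{equation}\label{derand}
\Pr\{\cE\mid Z=z\}\le2\hat G(z)+\nu\,[\hat G(z)\wedge\zeta(z)].
\end{equation}
Fix $z$. We bound the left side by a sum $S$ of terms that depend on the random code.

In component $\rs$, let $\omega(\bu,\bu')$ be the conditional probability, given $Z=z$, that $\bU=\bu$ and the table of $(\bu',\bV)$ has depth at most $\delta(z)$. It is at most $1/|\cT(\bu)|$. Take
\[
S=\sum_{\bu\ne\bu'}\omega(\bu,\bu')\,1\{f(\bu)=f(\bu')\}.
\]
Then $\bE S\le\hat G$. The indicators of distinct unordered pairs are uncorrelated, so $\Var S\le2\hat G\zeta$.

In component $\rj$, condition on $f$ and let $\beta_m$ be the fraction of $\cT(\bu)$ that lies in bin $m$. For $m\ne m'$, let $\omega_{mm'}$ be the conditional probability, given $Z=z$ and the code, that $f(\bU)=m$ and some member of bin $m'$ has depth at most $\delta(z)$. It is a function of $\bx(m)$ and $\bx(m')$. Take $S=\sum_{m\ne m'}\omega_{mm'}$. We have $\omega_{mm'}\le\beta_m$ and, by the union bound, $\sum_{m'}\bE\{\omega_{mm'}|f\}\le\beta_m\hat G$.

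The two codewords enter $\omega_{mm'}$ only through the law of the joint type of $(\bx(m'),\bY)$. By permutation symmetry, once either codeword is averaged over $\cT(Q)$, this law does not depend on the other. Given $f$, the terms of distinct unordered pairs of bins are therefore uncorrelated. Hence
\[
\bE\{S|f\}\le\hat G,\qquad \bE\Var(S|f)\le2\hat G\,\bE\sum_m\beta_m^2\le2\hat G\zeta.
\]

In both components, the inequalities of Chebyshev and Markov give
\[
\Pr\{S>2\hat G+\nu\zeta\}\le\frac{2\hat G\zeta}{(\hat G+\nu\zeta)^2}\le\frac1{2\nu},\qquad \Pr\{S>\nu\hat G\}\le\frac1\nu.
\]
There are at most $\nu/2$ tables in the two components together. So some code avoids all these events, and it satisfies (\ref{derand}).

For this code, each component contributes at most $\Lambda(2K)+\nu\bE_\theta\{\hat G^\rho\zeta^{1-\rho}\}$ to $\Pe$. The first term is $O(B)$ by (\ref{Lam}). By Lemma \ref{key}, (\ref{tilt}) and Lemma \ref{local}(ii), the second is at most $n^Ce^{-nE}\bE_{p^*}\{\zeta^{1-\rho}\}$. Now $\zeta\le2$, and under $\bP_{p^*}$ it is exponentially small except with exponentially small probability. So the second term is exponentially smaller than $e^{-nE}$ if $\rho<1$. If $\rho=1$, then $E>E(R,Q)$ by the definition of $\Theta_0$, and the term is again negligible. \hfill$\Box$

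\subsection{Pure Channel Coding and the Third--Order Term}

Suppose now that $M=\lceil e^{nR}\rceil$ equiprobable messages are sent with codewords in $\cT(Q)$. There is a single component $\rc$, whose tables consist of the channel block alone, with
\[
\mu_\rc(z)=M\frac{|\cT(\bx|\by)|}{|\cT(Q)|},\qquad J_\rc(p)=I(X;Y')-R,\qquad d_\rc=(|\cX|-1)(|\cY|-1).
\]
The decoder chooses the message of smallest depth. A channel is regular if it is strictly positive and $I(Q,W)>R$. We assume that regular channels exist.

For the third--order term, fix $\varepsilon\in(0,1)$. Let $\cW$ be a closed ball of positive radius, consisting of strictly positive channels with $I(Q,W)>0$, whose center has $I(Q,W)=R$. Let $\Phi$ be the standard normal distribution function, and put
\[
\mathsf V(W)=\sum_xQ(x)\Var\Big\{\ln\frac{W(Y|x)}{P_Y(Y)}\,\Big|\,X=x\Big\},\qquad
\alpha_n(W)=nR-nI(Q,W)-\sqrt{n\mathsf V(W)}\,\Phi^{-1}(\varepsilon).
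\]
A strictly positive channel with $\mathsf V(W)=0$ has identical rows, so $\mathsf V>0$ on $\cW$. The quantity $\alpha_n(W)$ is the amount by which $nR$ exceeds the normal approximation. Let $\alpha_n^*$ be the supremum of all $\alpha$ for which one code and one decoder have $\Pe\le\varepsilon$ on every $W\in\cW$ with $\alpha_n(W)\le\alpha$.

\begin{theorem}
\begin{itemize}
\item[(a)] Theorems \ref{main} and \ref{det} hold for pure channel coding, with $\gamma=1$ and with $d_\rc$, $A_\rc$ and $B_\rc$ in place of $d_\rj$, $A_\rs+A_\rj$ and $B_\rs+B_\rj$.
\item[(b)] $\alpha_n^*=(1-d_\rc/2)\ln n+O(1)$.
\end{itemize}
\end{theorem}

For a known strictly positive channel, the third--order term is $\frac12\ln n$ \cite{SMG15,TT}. Universality therefore costs $\frac{d_\rc-1}2\ln n+O(1)$ nats. This answers the channel coding question of \cite[Sect.\ 9.2.1]{Tan} for constant--composition codes and strictly positive DMCs.

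\medskip\noindent{\it Proof.} (a) Lemma \ref{key}, Subsection 4.3 (with $R_0=-R$) and the two cases of Subsection 4.5 apply unchanged. The other steps change as follows.
\begin{enumerate}
\item In Subsection 4.2, the competitors are already independent, and $G'=(1-1/M)G_\theta(Z)\ge G_\theta(Z)/2$.
\item In Lemma \ref{count}, the observation is $\by$, and the messages belong to $\cH(\by)$ independently, each with probability $\mu(\cA)/M$.
\item For part (d), use a neighborhood of $\theta=\Psi(p,1)$, where $p$ is any interior point with $J_\rc(p)>0$.
\item For (\ref{derand}), use the argument for component $\rj$, with messages as bins and $\beta_m=\zeta=1/M$.
\end{enumerate}

(b) Write $d=d_\rc$ and $t_n=(d/2-1)\ln n$. Apply Lemma \ref{local} with $p^*=\theta=Q\times W$, uniformly on $\cW$. The formula for $G_\theta$ in (\ref{tilt}) holds for this choice too. The variable $L(Z)$ is a sum of $n$ independent bounded terms, with mean $n[I(Q,W)-R]$ and variance $n\mathsf V(W)$. By the Berry--Esseen theorem, for every fixed $b$,
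\begin{equation}\label{BE}
\bP_\theta\{L(Z)\le t_n+b\}=F_n(W)+O(n^{-1/2}),\qquad
F_n(W)=\Phi\Big(\Phi^{-1}(\varepsilon)+\frac{t_n+\alpha_n(W)}{\sqrt{n\mathsf V(W)}}\Big).
\end{equation}

For the direct part, take the code of (\ref{derand}). Lemma \ref{key}, Lemma \ref{local}(i),(ii) and (\ref{BE}) give
\[
\Pe\le\bE_\theta\{1\wedge Ce^{t_n-L(Z)}\}+e^{-cn}\le F_n(W)+Cn^{-1/2}.
\]
This is at most $\varepsilon$ whenever $\alpha_n(W)\le-t_n-C_1$, for a large constant $C_1$.

For the converse, fix any code and decoder and a constant $C_1$. The function $I(Q,\cdot)$ is convex and is not minimal at the center of $\cW$. So in a smaller concentric ball, its derivative in some fixed direction is bounded away from zero. The same holds for $\alpha_n/n$ when $n$ is large. Let $\cW_n$ be the part of this ball on which $C_1\le t_n+\alpha_n(W)\le C_1+1$. Then $\vol\cW_n\ge c/n$, and every line in the chosen direction meets $\cW_n$ in length at most $C/n$. These constants do not depend on $C_1$.

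By Lemma \ref{local}(i), the average of $\bP_\theta(z)$ over $\cW_n$ is at most $Cn^{-k/2}n^{-(k-1)/2}$ for every $z$. By Lemma \ref{count}(i), the sum of $1-\eta(z)$ over all tables with $\mu(z)\ge n^{1-d}$ is at most $Cn^{k-1}$. Consequently, some $W\in\cW_n$ satisfies
\[
\Pe\ge\bP_\theta\{\mu(Z)\ge n^{1-d}\}-Cn^{-1/2}.
\]
By Lemma \ref{local}(iii), there is a constant $C_2$ such that a table with $\|z/n-\theta\|\le c$ has $\mu(z)\ge n^{1-d}$ whenever
\[
L(z)+C\|z-n\theta\|^2/n\le t_n-C_2.
\]
If this condition fails while $t_n-C_2-L(z)\in[m,m+1)$ for an integer $m\ge0$, then $\|z-n\theta\|^2\ge mn/C$. By Lemma \ref{local}(i) and (\ref{window}) with $a=1/8$, these tables have probability at most $Ce^{-cm}n^{-1/2}$. Summing over $m$ and using (\ref{BE}), we get $\Pe\ge F_n(W)-Cn^{-1/2}$. This exceeds $\varepsilon$ for large $n$ if $C_1$ is large. Hence $\alpha_n^*\le-t_n+C_1+1$. \hfill$\Box$

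\section*{Appendix -- Proof of Lemma \ref{local}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

When $z/n$ stays in a compact subset of the interior of $\Pi$, Stirling's formula gives
\begin{equation}\label{stirling}
\bP_{p^*}(z)\asymp n^{-k/2}e^{-nD(z/n\|p^*)},\qquad\mu(z)\asymp n^{-d/2}e^{-nJ(z/n)}.
\end{equation}
For arbitrary tables, the upper bounds hold with $n^C$ in place of the powers of $n$, by the usual bounds on type classes \cite{CK}. From the definitions,
\begin{equation}\label{breg}
J(p)-L(np)/n=D(p\|p^*)-\bar D(p),
\end{equation}
where $\bar D(p)$ is the sum of the divergences between the $\cV$--marginals and between the $\cY$--marginals of $p$ and $p^*$, whichever are present. It is constant on each fiber, and $0\le\bar D(p)\le D(p\|p^*)$ by data processing. The Hessian of $D(\cdot\|p^*)$ is at least the identity. Together with the $\chi^2$ bound on the divergence, this gives
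\begin{equation}\label{quad}
\tfrac12\|p-p^*\|^2\le D(p\|p^*)\le C\|p-p^*\|^2.
\end{equation}
Part (iii) follows from (\ref{stirling})--(\ref{quad}).

By nondegeneracy, there is a primitive integer array $h$ with zero margins along which $L$ has a nonzero increment. By compactness, $h$ can be taken from a finite set, with the increment bounded away from zero. Consider the affine integer lattice that contains a fiber, of dimension $q=d$, or the one that contains all tables, of dimension $q=k$. For fixed $a>0$, any center $z_0$ and any $t$, the sum over this lattice satisfies
\begin{equation}\label{window}
\sum_{z:\ t\le L(z)\le t+1}e^{-a\|z-z_0\|^2/n}\le Cn^{(q-1)/2}.
\end{equation}
Indeed, each lattice line parallel to $h$ contributes a bounded number of terms. Each term is at most $e^{-ar^2/n}$, where $r$ is the distance of the line from $z_0$. The lines project onto a translate of a fixed lattice of dimension $q-1$, over which the Gaussian sum is $O(n^{(q-1)/2})$.

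The first bound in (i) follows from (\ref{stirling}) and (\ref{quad}) when $z/n$ is in a small fixed neighborhood of $p^*$. Elsewhere, half of the exponent absorbs the factor $n^C$. The second bound in (i) then follows from (\ref{window}).

The first bound in (ii) holds because $nJ(z'/n)\ge L(z')$ and there are polynomially many tables. For the second, let $p^\circ$ minimize $D(\cdot\|p^*)$ among the points of $\Pi$ that have the margins of $z/n$. By (\ref{quad}), $p^\circ$ is close to $p^*$ when $z/n$ is. By (\ref{breg}) and strong convexity, every $z'\sim z$ satisfies
\[
nJ(z'/n)\ge L(z')+\|z'-np^\circ\|^2/(2n).
\]
Arguing as for (i), we get $\mu(z')\le Cn^{-d/2}e^{-L(z')}e^{-\|z'-np^\circ\|^2/(4n)}$ on the whole fiber. Apply (\ref{window}) with $t=L(z),L(z)+1,\dots$ and sum the geometric series to obtain $Cn^{-1/2}e^{-L(z)}$.

For (iv), note that $L(np^*)=nJ(p^*)$, and let $c_1$ be a small constant. The tables within distance $c_1\sqrt n$ of $np^*$ lie on at least $cn^{(k-1)/2}$ distinct lines parallel to $h$. Suppose $|t-L(np^*)|\le c_1\sqrt n$. Starting from such a table, at most $Cc_1\sqrt n$ steps of $\pm h$ bring $L$ into $[t,t+C]$. If $c_1$ is small enough, the table reached is still in $\cN$. Each line thus supplies one table. \hfill$\Box$

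\end{document}
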